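\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{A short proof of the rainbow induced path theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Seymour proved that a properly coloured graph with clique number at most $\kappa$ and large enough
chromatic number has an induced $s$-vertex path on which no colour is repeated. We give a short, self-contained
proof, by assigning to each vertex the lexicographically first path of a certain kind that ends there.
The proof needs no induction on the clique number. It shows that chromatic number more than
$s^{\kappa}(\kappa s)^{2s}$ is enough, which improves the known bounds even for triangle-free graphs.
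\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We write $\chi(G)$ for the chromatic number of $G$, $\omega(G)$ for its
clique number, and $G[X]$ for the subgraph induced on a set $X$. A {\em coloured graph} $(G,\phi)$ consists of a
graph $G$ and an assignment $\phi$ of positive integers, called {\em colours}, to its vertices, in which adjacent
vertices get different colours. Any number of colours may be used. A subgraph is {\em rainbow} if no colour
occurs on it twice. We treat a path as a sequence of vertices, so it has a first and a last vertex; it need not be
induced unless we say so.

A coloured graph $(G,\phi)$ always has a rainbow path with $\chi(G)$ vertices, by the theorem of Gallai and
Roy~\cite{gallai,roy}. If $G$ is triangle-free, Gy\'arf\'as~\cite{gyarfas} showed that it also has an induced
path with $\chi(G)$ vertices. Aravind (see~\cite{babu}) proposed that one path can do both jobs.

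\begin{thm}\label{conj}
{\bf Conjecture:} Every triangle-free coloured graph $(G,\phi)$ has a rainbow induced path with $\chi(G)$ vertices.
\end{thm}

Babu, Basavaraju, Chandran and Francis~\cite{babu} verified this when the girth is $\chi(G)$. For girth at least
five, Gy\'arf\'as and S\'ark\"ozy~\cite{gs} found rainbow induced paths whose length tends to infinity with
$\chi(G)$, and Basavaraju, Chandran, Francis and Murali~\cite{bcfm} later obtained length of order
$\sqrt{\chi(G)}$. Scott and Seymour~\cite{ss} showed that for paths of unbounded length, a bound on the clique
number is all that is needed.

\begin{thm}\label{ssthm}
Given integers $\kappa,s\ge 1$, there is a number $c$ such that a coloured graph $(G,\phi)$ has a rainbow induced
$s$-vertex path whenever $\omega(G)\le\kappa$ and $\chi(G)>c$.
\end{thm}

Their proof is by induction on $\kappa$. It uses a lemma about ordered partitions (``gradings''), which is derived
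from the Gallai--Roy theorem and a Ramsey-type theorem of Galvin, Rival and Sands~\cite{grs}. The lemma is
applied once to find a vertex from which rainbow induced paths reach a set of large chromatic number. It is then
applied again to grow a path from that vertex, while the chromatic number of the reachable set is tracked against a
recursively defined sequence of thresholds. Aravind, Gupta and Mathew~\cite{agm} recently gave a more efficient
proof of the lemma, avoiding~\cite{grs}, and kept the rest of the argument. In the triangle-free case this gives
a rainbow induced path with $(\log\chi(G))^{1/2-o(1)}$ vertices.

We replace the induction on $\kappa$, the search for a starting vertex and the growing of the path by a single
extremal choice. This gives the following.

\begin{thm}\label{main}
In \ref{ssthm} one may take $c=s^{\kappa}(\kappa s)^{2s}$.
\end{thm}

The idea is easiest to see when $G$ is triangle-free. For each vertex $v$, let $P(v)$ be the lexicographically
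first rainbow induced path ending at $v$. Suppose that $u,v$ are adjacent, that $P(u),P(v)$ have the same length,
and that $P(u)$ comes first. Then the colour of $v$ must occur on $P(u)$, since otherwise we could reach $v$ along
$P(u)$ and improve on $P(v)$. So if all these paths are short, $V(G)$ splits into a few ordered sets, in each of
which every vertex sees only a few colours ahead of it. Such sets have small chromatic number. For larger $\kappa$
the same argument works, once we allow our paths to have certain chords.

The last step, \ref{order} below, is not new: it is essentially the special case of the grading lemma
of~\cite{ss} in which all parts are singletons, and our proof of it is a condensed form of the one
in~\cite{agm}. The device of assigning a vertex to the first branch that reaches it, and then shortcutting a path,
is also from~\cite{ss}. What we add is the lexicographic choice, which treats all levels of the branching at once,
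and the class of paths over which it is made. The ``all or none'' condition that defines this class is modelled on
the usual proof of Ramsey's theorem. Section 2 contains the whole proof and relies on no other result, and
Section 3 has some remarks on the bound.

\section{The proof}

We begin with the lemma on ordered graphs.

\begin{thm}\label{order}
Let $k,s\ge 1$ be integers, and let $(G,\phi)$ be a coloured graph with no rainbow induced $s$-vertex path.
Suppose that $V(G)$ is linearly ordered so that, for each vertex, fewer than $k$ colours occur on its later
neighbours. Then $\chi(G)\le k^{2s}$.
\end{thm}
\Proof
Call a path {\em forward} if its vertices occur in increasing order.

\claim{1}{A rainbow forward path has at most $k^s$ vertices.}
Let $Q$ be such a path, with first vertex $q$, and let $H=G[V(Q)]$. Every vertex of $H$ can be reached from $q$
by a forward path of $H$. A shortest such path is induced and rainbow, so it has fewer than $s$ vertices. Since $H$ is
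rainbow, each of its vertices has at most $k-1$ later neighbours in $H$, and so at most $(k-1)^i$ forward paths of $H$
start at $q$ and have $i$ edges. Hence $|V(Q)|\le \sum_{0\le i<s}(k-1)^i\le k^s$, and (1) holds.

\medskip

Let $a(v)$ be the largest number of vertices in a forward path that starts at $v$ and has strictly increasing
colours. Define $b(v)$ in the same way with strictly decreasing colours. By (1), both lie in $\{1,\ldots,k^s\}$.
Let $uv$ be an edge with $u$ earlier than $v$. Putting $u$ in front of a path that starts at $v$ shows that
$a(u)>a(v)$ if $\phi(u)<\phi(v)$, and that $b(u)>b(v)$ if $\phi(u)>\phi(v)$. Thus $v\mapsto(a(v),b(v))$ is a proper
colouring of $G$ with at most $k^{2s}$ colours.~\bbox

We turn to \ref{main}, in its contrapositive form.

\begin{thm}\label{main2}
Let $\kappa,s\ge 1$ be integers, and let $(G,\phi)$ be a coloured graph with $\omega(G)\le\kappa$ and with no
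rainbow induced $s$-vertex path. Then $\chi(G)\le s^{\kappa}(\kappa s)^{2s}$.
\end{thm}
\Proof
Call a path $x_1\cdots x_m$ {\em uniform} if it is rainbow and each $x_i$ is adjacent to all or none of
$x_{i+2},\ldots,x_m$. Its {\em type} is the set
$$I=\{i:\ x_i \text{ is equal or adjacent to } x_m\}.$$
Since $m=\max I$, uniform paths of the same type have the same length.

\claim{1}{Every uniform path has at most $\kappa s$ vertices, and at most $s^{\kappa}$ types occur.}
Let $x_1\cdots x_m$ be uniform, with type $I$. If $i\in I$, then $x_i$ is adjacent to all of $x_{i+1},\ldots,x_m$.
So $\{x_i:i\in I\}$ is a clique, and $|I|\le \kappa$. If $i\notin I$, then $x_i$ is adjacent to none of
$x_{i+2},\ldots,x_m$. So cutting the path just after each $x_i$ with $i\in I$ divides it into at most $\kappa$
rainbow induced paths. Each of them has between $1$ and $s-1$ vertices, and hence $m\le\kappa s$.
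The list of their sizes determines $I$; and padded with zeros, this list is a member of $\{0,\ldots,s-1\}^{\kappa}$.
So (1) holds.

\medskip

Number the vertices of $G$ arbitrarily, and order the paths of $G$ as words are ordered in a dictionary. For each
vertex $v$, let $P(v)$ be the first uniform path with last vertex $v$. (There is one, because a one-vertex path is
uniform.) The {\em type} of $v$ is the type of $P(v)$. Say that $u$ is {\em earlier} than $v$ if $P(u)$ precedes
$P(v)$; this is a linear order of $V(G)$.

\claim{2}{If $u,v$ are adjacent vertices of the same type, and $u$ is earlier than $v$, then the colour of $v$
occurs on $P(u)$.}
Suppose that it does not. Write $P(u)=x_1\cdots x_m$ and $P(v)=y_1\cdots y_m$, and let $h$ be least with
$x_h\ne y_h$. Then $x_h$ has a smaller number than $y_h$, and $x_1\cdots x_mv$ is a rainbow path. Let $R$ be a
shortest path from $x_h$ to $v$ in $G[\{x_h,\ldots,x_m,v\}]$, and let $P'$ consist of $x_1\cdots x_{h-1}$ followed
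by $R$. Then $P'$ is a rainbow path ending at $v$. It begins with $x_1\cdots x_h$, and so it precedes $P(v)$.

We check that $P'$ is uniform. The condition holds at each vertex of $R$, because $R$ is induced. Now let $i<h$.
Since $x_i=y_i$ and $u,v$ have the same type, $x_i$ is adjacent to $v$ if and only if it is adjacent to $u=x_m$.
As $P(u)$ is uniform, it follows that $x_i$ is adjacent to all or none of $x_{i+2},\ldots,x_m,v$. This list
includes every vertex of $P'$ that comes at least two steps after $x_i$, so the condition holds at $x_i$ too. Thus
$P'$ is uniform, contrary to the choice of $P(v)$. So (2) holds.

\medskip

Let $X$ be the set of all vertices of some one type, and let $u\in X$. By (2), the colours of the later neighbours
of $u$ in $X$ all occur on $P(u)$, and they differ from $\phi(u)$. By (1), there are fewer than $\kappa s$ such
colours. Hence \ref{order} gives $\chi(G[X])\le(\kappa s)^{2s}$. Summing over the at most $s^{\kappa}$ types
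completes the proof.~\bbox

\section{Conclusion}

The two factors in our bound have different sources. The factor $s^\kappa$ is present even if we ignore colours.
To see this, give every vertex its own colour, and let $u,v$ be as in step (2) of \ref{main2}. Then $v$ lies on
$P(u)$. The initial segment of $P(u)$ ending at $v$ is uniform and precedes $P(u)$, which is impossible since $u$
is earlier than $v$. So the vertices of each type form a stable set, and a graph with no induced $s$-vertex path
and with clique number at most $\kappa$ is $s^{\kappa}$-colourable. This is the theorem of
Gy\'arf\'as~\cite{gyarfas}, with a slightly weaker bound than his $(s-1)^{\kappa-1}$. Asking for the path to be
rainbow costs us only the further factor $(\kappa s)^{2s}$, which for fixed $s$ is polynomial in $\kappa$.

For fixed $\kappa$, the bound in \ref{main} satisfies $\log c=(2+o(1))s\log s$. Consequently every coloured graph
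$(G,\phi)$ with $\omega(G)\le\kappa$ has a rainbow induced path with at least
$$\left(\frac12-o(1)\right)\frac{\log\chi(G)}{\log\log\chi(G)}$$
vertices. This improves the bound $(\log\chi(G))^{1/2-o(1)}$ of~\cite{agm}, but it is still far from \ref{conj}.
When $\kappa$ is fixed, the only step that loses more than a polynomial in $s$ is \ref{order}. Does \ref{order}
hold for triangle-free graphs with a bound polynomial in $k$ and $s$? If so, the proof of \ref{main2} would give a
rainbow induced path with at least $\chi(G)^{\varepsilon}$ vertices in every triangle-free coloured graph, for some
absolute constant $\varepsilon>0$.

\end{document}
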